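# Unique solvability and a globally convergent Newton method for the implicit Ohm step of resistive relativistic MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Implicit–explicit (IMEX) schemes for resistive relativistic magnetohydrodynamics must solve, in every cell, a nonlinear system that couples Ohm's law to primitive variable recovery. We prove that this system has exactly one physical solution whenever the explicit predictor is physical. There is no restriction on conductivity, time step, Lorentz factor or magnetization. For an unphysical predictor, existence and uniqueness can both fail, but they hold above an explicit stiffness threshold. In both well-posed regimes, a damped Newton method started from the ideal-MHD state converges through physical states, eventually quadratically, with an iteration bound uniform in the conductivity.

## 1. The problem and previous work

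Let $\rho>0$ be the rest-mass density, $\varepsilon>0$ the specific internal energy, and $p=p(\rho,\varepsilon)$ the pressure. Let $u\in\mathbb R^3$ be the spatial four-velocity, and put
$$W=\sqrt{1+|u|^2},\qquad v=u/W,\qquad \theta=p/\rho,\qquad h=1+\varepsilon+\theta .$$
The explicit part of an IMEX stage produces a *predictor* $(D,m,\mathcal E,B,E^*)$ with $D>0$. The implicit part must find $(\rho,\varepsilon,u,E)$ such that
$$D=\rho W,\qquad m=Dhu+E\times B,\qquad \mathcal E=DhW-p+\tfrac12(|E|^2+|B|^2),\tag{1}$$
$$E+\sigma W\big[E+v\times B-(v\cdot E)v\big]=E^*.\tag{2}$$
The given number $\sigma\ge0$ is the product of the conductivity, the time step, the Runge–Kutta coefficient and the lapse. A solution is *physical* if $\rho,\varepsilon>0$. Written in an orthonormal frame, general-relativistic codes solve the same system; see [10, Eq. (III.33)] and [11, Eq. (42)].

**Previous results.** The two limiting cases are well understood. For $\sigma=0$ the problem is hydrodynamic recovery, which has provably convergent Newton solvers [2]. For $\sigma=\infty$ it is ideal-MHD recovery. There, Wu and Tang [3] characterized the solvable data and proved uniqueness. Kastaun, Kalinani and Ciolfi [4] gave a guaranteed bracketing method. Cai, Qiu and Wu [1] gave a provably convergent Newton method that preserves the physical constraints.

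For $0<\sigma<\infty$, the system has been in use since Palenzuela et al. [5]. It is solved by fixed-point iteration [5, 7, 11], multidimensional Newton iteration [6, 8, 9], or bracketing with an inner Newton iteration [10]. These methods are supported by numerical tests. Ripperda et al. [9] note high failure rates in several implementations. Franceschetti and De Pietri [10] warn that Newton schemes "may fail to converge or might converge to a different root", and that "the invertibility of the Jacobian matrix is not necessarily guaranteed". In a different, two-fluid model, Most and Dunham [12] report a nonunique implicit step. To our knowledge, no general uniqueness theorem or globally convergent solver was known for (1)–(2).

**Relation to [1].** The analysis in [1] has three steps. The physical constraints are inserted into a differential inequality for the residual, which is then reduced to positivity of a quadratic form. This yields a safe set for Newton's method. Finally, a simpler problem supplies a computable point of that set.

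Our Newton solver borrows the ideas of a safe set and a computable point in it, for a three-dimensional residual. Our key inequality resembles the first step, but imposes the physical constraint on the *value* of the nonlinear map as well as on its argument.

## 2. Results

We assume that $p\in C^2((0,\infty)^2)$ satisfies
$$0<p\le\rho\varepsilon,\qquad 0\le\varepsilon p_\varepsilon\le p,\qquad \rho p_\rho+\theta p_\varepsilon\le2p.\tag{H}$$
With $g=p_\varepsilon/\rho$ and $k=p_\rho+g\theta$, this gives
$$0<\theta\le\varepsilon,\qquad 0\le g\le1,\qquad g\varepsilon\le\theta,\qquad k\le2\theta.\tag{3}$$
Condition (H) holds whenever $p=\rho\,\theta(\varepsilon)$ with $\theta$ smooth and concave, $\theta(0)=0$ and $0<\theta'\le1$. It therefore covers:

- every $\Gamma$-law gas, $\theta=(\Gamma-1)\varepsilon$ with $1<\Gamma\le2$;
- the Taub–Mathews gas, $3\theta=(1+\varepsilon)-(1+\varepsilon)^{-1}$;
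- the Ryu–Chattopadhyay–Choi gas, $\varepsilon=3\theta-1+2/(3\theta+2)$.

Fix $D,m,\mathcal E,B$. For $E\in\mathbb R^3$ define the fluid energy and momentum
$$P(E)=(\mathcal E_f,m_f)=\Big(\mathcal E-\tfrac12(|E|^2+|B|^2),\ m-E\times B\Big),$$
and set
$$\psi(E)=\mathcal E_f-\sqrt{D^2+|m_f|^2},\qquad \Omega=\{E:\psi(E)>0\}.$$
The function $\psi$ is concave, and $\Omega$ is bounded, open and convex.

By Lemma 5 below, (1) has a physical solution for a given $E$ exactly when $E\in\Omega$, and that solution is unique. We therefore assume $\Omega\neq\emptyset$ and regard $\rho,\varepsilon,u$ as functions of $E$. The system becomes $G(E)=E^*$, where
$$G(E)=E+\sigma J(E),\qquad J(E)=W\big[E+v\times B-(v\cdot E)v\big].$$
The predictor is itself a physical state exactly when $\psi(E^*)>0$.

**Theorem 1 (physical predictor).** *For every $\sigma\ge0$ and every $E^*\in\Omega$, the system (1)–(2) has exactly one physical solution. Moreover, $G$ is a $C^2$ diffeomorphism from $\{E\in\Omega:G(E)\in\Omega\}$ onto $\Omega$.*

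We will see that $J$ has a unique zero $E_0\in\Omega$. It satisfies $E_0=-v_0\times B$, so it is the ideal-MHD state. For a $\Gamma$-law gas it can be computed by the method of [1]. Marking its fluid variables by the subscript $0$, put
$$R=\sqrt{2\rho_0\varepsilon_0},\qquad \overline W=2W_0(1+\varepsilon_0),\qquad \kappa=\min\left\{\frac{\psi(E_0)}{\overline WR},\ \frac23\sqrt{\frac{D}{\overline W^{3}}}\right\}.$$
These constants depend only on $\rho_0,\varepsilon_0,W_0$.

**Theorem 2 (arbitrary predictor, stiff regime).** *If $E^*\in\mathbb R^3$ and $\sigma\kappa>|E^*-E_0|+R$, then (1)–(2) has exactly one physical solution.*

To define the solver, we choose a compact convex set $C$ with $E_0$ and $E^*$ in its interior.

- (A) Under the hypothesis of Theorem 1, let $C=\{\psi\ge\frac12\min(\psi(E_0),\psi(E^*))\}$.
- (B) Under the hypothesis of Theorem 2, let $C$ be a closed ball about $E_0$ with radius strictly between $|E^*-E_0|$ and $\sigma\kappa-R$.

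**Algorithm.** Start from any $E^{(0)}\in\Omega$ with $G(E^{(0)})\in C$. Since $G(E_0)=E_0$, the ideal state always qualifies, as does any sufficiently close approximation to it. Given $E^{(n)}$, set
$$r_n=E^*-G(E^{(n)}),\qquad E^{(n+1)}=E^{(n)}+t\,G'(E^{(n)})^{-1}r_n,$$
where $t$ is the largest of $1,\frac12,\frac14,\dots$ for which
$$E^{(n+1)}\in\Omega,\qquad G(E^{(n+1)})\in C,\qquad |r_{n+1}|\le(1-t/2)|r_n|.\tag{4}$$
The ideal limit has been used before as a heuristic initial guess, for example in [13].

**Theorem 3 (convergence).** *In cases (A) and (B) the algorithm is well defined, all iterates are physical, and they converge to the solution $E$. There are constants $n_0,A,M$ such that, for $n\ge n_0$, the full step $t=1$ is taken and*
$$|r_{n+1}|\le A|r_n|^2\le\tfrac12|r_n|,\qquad |E^{(n)}-E|\le\frac{M|r_n|}{1+\sigma}.$$
*These constants, and a bound on the number of halvings per step, can be chosen independently of $\sigma\in[0,\infty)$ in case (A). In case (B) they are uniform as $\sigma$ increases with $C$ fixed.*

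**Theorem 4 (some hypothesis on the predictor is necessary).** *For every $\Gamma\in(1,2]$ and every $\sigma>0$, there are data with at least two physical solutions. There are also data with $\Omega\ne\emptyset$ and no physical solution.*

**Scope.** The results concern exact arithmetic. Each evaluation of $G$ requires one hydrodynamic recovery, and $G'$ is given explicitly by Lemma 7. We do not treat Hall or dynamo terms, or nuclear equations of state that violate (H).

## 3. Computations in the fluid frame

Let $L=(I+uu^{\mathsf T})^{1/2}$. This matrix multiplies vectors parallel to $u$ by $W$ and fixes vectors perpendicular to $u$. The boost to the fluid frame and its inverse are
$$\Lambda(t,z)=(Wt-u\cdot z,\ Lz-tu),\qquad \Lambda^{-1}(t,z)=(Wt+u\cdot z,\ Lz+tu).$$
They preserve the convex set $\mathcal P=\{(t,z):t>\sqrt{D^2+|z|^2}\}$. We also put
$$K=hI-k\,vv^{\mathsf T}.$$
By (3), $K\ge(h-2\theta)I\ge I$.

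The next lemma is the standard hydrodynamic inversion. We include a proof under (H).

**Lemma 5.** *With $\rho=D/W$, the map $\Phi(\varepsilon,u)=(DhW-p,\,Dhu)$ is a $C^2$ diffeomorphism from $(0,\infty)\times\mathbb R^3$ onto $\mathcal P$. Its inverse extends continuously to $(t,z)\in\partial\mathcal P$ by $\varepsilon=0$, $u=z/D$.*

*Proof.* Let $(t,z)=\Phi(\varepsilon,u)$. Since $p=D\theta/W$,
$$t^2-|z|^2=D^2\big[h(h-2\theta)+\theta^2/W^2\big].$$
Using $h-2\theta\ge1$ and $W\ge1$, we obtain
$$t\ge DW(1+\varepsilon),\qquad D^2(1+\varepsilon)\le t^2-|z|^2\le D^2(1+\varepsilon)^2.\tag{5}$$
So $\Phi$ maps into $\mathcal P$, and preimages of compact subsets of $\mathcal P$ are compact.

For a variation $(\delta\varepsilon,\delta u)$, put $a=L^{-1}\delta u$ and $c=v\cdot a$. Then
$$\delta W=Wc,\qquad \Lambda(\delta W,\delta u)=(0,a),\qquad \delta\rho=-\rho c,\qquad W\delta p=D(g\,\delta\varepsilon-p_\rho c).$$
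Differentiating $\Phi=Dh\,(W,u)-p\,(1,0)$ gives
$$\Lambda\,\delta\Phi=(D\,\delta h-W\delta p,\ Dha+u\,\delta p)=D\big(\delta\varepsilon+\theta c,\ Ka+g(\delta\varepsilon+\theta c)v\big).\tag{6}$$
This vanishes only if $a=0$ and $\delta\varepsilon=0$. Thus $\Phi$ is a proper local diffeomorphism into a convex open set, hence a covering of that set. Its domain is connected, so it is bijective.

As $(t,z)$ approaches $\partial\mathcal P$, (5) gives $\varepsilon\to0$, and hence $h\to1$. Since $u=z/(Dh)$, the extension is continuous. ∎

Consequently $J$ and $G$ are $C^2$ on $\Omega$ and continuous on $\overline\Omega$, with $\varepsilon=\theta=0$ on $\partial\Omega$.

The comoving fields are
$$e=L^{-1}(WE+u\times B),\qquad b=L^{-1}(WB-u\times E).$$
Since $L^{-2}=I-vv^{\mathsf T}$, we have $J=L^{-1}e$. Covariance of the Lorentz force says that, if $\Lambda(t,z)=(\hat t,\hat z)$, then
$$\Lambda(E\cdot z,\ tE+z\times B)=(e\cdot\hat z,\ \hat t\,e+\hat z\times b).\tag{7}$$

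**Lemma 6.** *Let $E\in\overline\Omega$ and $z\in\mathbb R^3$. With $\Lambda$ and all fluid quantities evaluated at $E$,*
$$\Lambda P(E+z)=\Big(D(1+\varepsilon)-e\cdot Lz-\tfrac12W|z|^2,\ \ D\theta v+(u\cdot z)e+b\times Lz+\tfrac12|z|^2u\Big),\tag{8}$$
$$W\psi(E+z)+e\cdot Lz+\tfrac12W|z|^2\le D\varepsilon.\tag{9}$$
*In particular, if $E\in\partial\Omega$, then $G(E)\notin\Omega$ and $J(E)\ne0$.*

*Proof.* We have
$$P(E+z)=P(E)-(E\cdot z,\ z\times B)-\tfrac12|z|^2(1,0)$$
and $\Lambda P(E)=D(1+\varepsilon,\theta v)$. So (8) follows from (7) with $t=0$.

Write $P(E+z)=(t,y)$. Cauchy–Schwarz gives $W\sqrt{D^2+|y|^2}\ge D+u\cdot y$. Hence $Wt-u\cdot y\ge W\psi(E+z)+D$, and (9) follows from the first component of (8).

Now let $\varepsilon=0$. Taking $z=\sigma J$ gives $e\cdot Lz=\sigma|e|^2\ge0$, so $\psi(G(E))\le0$. Taking any $z$ with $E+z\in\Omega$ shows that $e\neq0$. ∎

**Lemma 7.** *Let $E\in\Omega$ and $x\in\mathbb R^3$, and put $a=L^{-1}u'(E)x$. Then*
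$$DKa=(u\cdot x)e+b\times Lx+g\,(e\cdot Lx)\,v,\tag{10}$$
$$L\,J'(E)x=WL^{-1}x-b\times a-(v\cdot e)\,a.\tag{11}$$

*Proof.* Equating (6) with the part of (8) linear in $z=x$ gives (10).

Next, differentiate $(I+uu^{\mathsf T})J=WE+u\times B$:
$$L^2\delta J+(u\cdot J)\delta u+(\delta u\cdot J)u=Wx+(\delta W\,E+\delta u\times B).$$
By (7) with $(t,z)=(\delta W,\delta u)$, the last bracket equals $L(a\times b)+(e\cdot a)u$. Also $u\cdot J=v\cdot e$ and $\delta u\cdot J=a\cdot e$. Cancelling $(e\cdot a)u$ and applying $L^{-1}$ gives (11). ∎

Suppose now that $\sigma>0$ and $G'(E)x=0$ for some $x\ne0$. Define
$$X=\frac{Lx}{\sqrt{\sigma D}},\qquad Y=\sqrt{\frac\sigma D}\,e,\qquad \beta=\sqrt{\frac\sigma D}\,b,\qquad S=\sigma WL^{-2}.$$
Then Lemma 7 gives
$$(I+S)X=(v\cdot Y)a+\beta\times a,\tag{12}$$
$$Ka=(v\cdot X)Y+\beta\times X+g\,(X\cdot Y)v.\tag{13}$$
By (12), $a\ne0$. Rescale $x$ so that $|a|=1$ and $c=v\cdot a\ge0$. Put
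$$\Pi=X\cdot Y,\qquad T=(v\cdot Y)(a\cdot X)+(v\cdot X)(a\cdot Y),\qquad Q=X\cdot SX+a\cdot Ka.$$
Take the inner product of (12) with $X$ and of (13) with $a$, and add. The magnetic terms cancel, leaving
$$|X|^2+Q-T-gc\,\Pi=0.\tag{14}$$

## 4. The key inequality

**Proposition 8.** *If $E\in\Omega$ and $G(E)\in\Omega$, then $G'(E)$ is invertible.*

*Proof.* This is trivial for $\sigma=0$. Otherwise suppose $G'(E)$ is singular, so that (12)–(14) hold. We show that the left side of (14) is positive.

**Step 1: the constraint on $G(E)$.** Let $q=\frac12Y\cdot SY$, and apply (8) with $z=\sigma J$. Since $\Lambda P(G(E))\in\mathcal P$,
$$1+\varepsilon-|Y|^2-q>\sqrt{1+|Z|^2},\qquad Z:=(\theta+q)v+(v\cdot Y)Y+\beta\times Y.\tag{15}$$
We draw two consequences.

First, $Y\cdot Z=(\theta+q+|Y|^2)(v\cdot Y)$, so $|Z|\ge|Y|\,|v\cdot Y|\ge(v\cdot Y)^2$. Hence (15) gives
$$2(v\cdot Y)^2<1+\varepsilon.\tag{16}$$

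Second, using (12) to eliminate $\beta$,
$$a\cdot Z=(\theta+q)c+2(v\cdot Y)(a\cdot Y)-\Pi-Y\cdot SX.$$
By Cauchy–Schwarz,
$$\sqrt{1+|Z|^2}\ge\sqrt{1-c^2}+c\,a\cdot Z\ge1-c^2+c\,a\cdot Z.$$
By (3), $a\cdot Ka\ge(1+\varepsilon)+\theta-2\theta c^2$. Bounding $1+\varepsilon$ from below by (15), we get
$$a\cdot Ka>N+(1+\theta)(1-c^2)+(1+c^2)q-c\,Y\cdot SX,$$
where
$$N:=|Y|^2+2c\,(v\cdot Y)(a\cdot Y)-c\,\Pi .$$
Since $S$ is positive definite, $X\cdot SX-c\,Y\cdot SX\ge-c^2q/2$. Therefore
$$Q>N+(1+\theta)(1-c^2).\tag{17}$$

**Step 2: coordinates.** Choose axes with $v=(|v|,0,0)$ and $a=(a_1,a_2,0)$, where $a_1,a_2\ge0$. Then $c=|v|a_1$ and $S=\operatorname{diag}(\sigma/W,\sigma W,\sigma W)$. Put $d=|v|a_2$ and $\xi=X-cY$. We have
$$c^2+d^2=|v|^2<1,\qquad a_2^2\le1-c^2,$$
$$T=2cX_1Y_1+d(Y_1X_2+X_1Y_2),\qquad N=|Y|^2+2cY_1(cY_1+dY_2)-c\,\Pi.$$

**Step 3: the case $cX_1Y_1\le|v|^2Y_1^2$.** For $s\in[0,1]$ let $F_s=|X|^2+N-T-sc\,\Pi$. Substituting $X=cY+\xi$ gives
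$$F_0=|\xi|^2+|Y|^2+\xi\cdot(-cY_1-dY_2,\ cY_2-dY_1,\ cY_3),$$
$$F_1=\big[|\xi|^2+(1-c^2)|Y|^2-d(Y_1\xi_2+\xi_1Y_2)\big]-2c\,\xi_1Y_1.$$
The last vector in the formula for $F_0$ has length at most $|Y|$, so $F_0\ge0$.

The bracket in $F_1$ is nonnegative because $1-c^2\ge d^2$. The case assumption is equivalent to $c\,\xi_1Y_1\le d^2Y_1^2$. So, by (16),
$$F_1\ge-2d^2Y_1^2=-2a_2^2(v\cdot Y)^2\ge-(1+\varepsilon)(1-c^2).$$
Now $F_g=(1-g)F_0+gF_1$, and $g(1+\varepsilon)\le1+\theta$ by (3). By (17), the left side of (14) therefore exceeds
$$F_g+(1+\theta)(1-c^2)\ge0,$$
a contradiction.

**Step 4: the case $cX_1Y_1>|v|^2Y_1^2$.** Here $X_1Y_1>0$. Take the inner product of (12) with $a$ and multiply by $|v|Y_1$:
$$(1+\sigma/W)\,cX_1Y_1+(1+\sigma W)\,dX_2Y_1=|v|^2Y_1^2.$$
It follows that $dX_2Y_1<0$, and hence $a_2X_2/X_1<0$.

Next take the inner product of (13) with $X$ and multiply by $a_1/X_1$:
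$$(1+g)c\,\Pi=ha_1^2-kc^2+ha_1a_2X_2/X_1\le h-kc^2\le Q.$$
Combining this with (17), with weights $\frac23$ and $\frac13$, gives
$$Q>\tfrac13N+\tfrac23(1+g)c\,\Pi.$$
Write $X_\perp=(X_2,X_3)$ and $Y_\perp=(Y_2,Y_3)$. Inserting this bound on $Q$ and expanding, we find that the left side of (14) exceeds
$$\begin{aligned}&\big[\xi_1^2-d\,\xi_1Y_2\big]+\tfrac13\big[(1-c^2)Y_1^2-cd\,Y_1Y_2\big]+\big[|X_\perp|^2+\tfrac13(1-g)c\,\Pi\big]\\&\qquad+\tfrac13|Y_\perp|^2-dX_2Y_1.\end{aligned}$$
We complete squares in the first three terms.

- The first is at least $-d^2Y_2^2/4$.
- The second is at least $-c^2Y_2^2/12$, because $1-c^2\ge d^2$.
- The third is at least $-|Y_\perp|^2/36$, because $X_1Y_1>0$ and $0\le(1-g)c\le1$.

Also $-dX_2Y_1>0$. Since $c^2+d^2<1$, the total is at least $(\frac13-\frac14-\frac1{36})|Y_\perp|^2\ge0$. This again contradicts (14). ∎

## 5. Existence and uniqueness

We use a standard **counting principle**. Let $f_\lambda:\overline\Omega\to\mathbb R^3$ be a family indexed by a convex set of parameters. Suppose $f_\lambda(E)$ is jointly continuous, and $f_\lambda'(E)$ exists and is jointly continuous for $E\in\Omega$. If no $f_\lambda$ vanishes on $\partial\Omega$ and every zero has an invertible Jacobian, then the number of zeros is finite and independent of $\lambda$. Indeed, the implicit function theorem continues each zero uniquely, and compactness excludes any other zeros for nearby parameters.

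### Proof of Theorem 1

Fix $E^*\in\Omega$ and consider $E+\sigma J(E)-E^*$ with parameter $\sigma\in[0,\infty)$. Lemma 6 excludes zeros on $\partial\Omega$, and Proposition 8 shows that all zeros are nondegenerate. There is exactly one zero for $\sigma=0$, hence exactly one for every $\sigma$. The diffeomorphism statement follows from the inverse function theorem. ∎

**Lemma 9.** *$J$ has exactly one zero $E_0$ in $\overline\Omega$. It lies in $\Omega$, and $J'(E_0)$ is invertible.*

*Proof.* For a fixed $E^*\in\Omega$, the solutions from Theorem 1 satisfy $|J|\le\operatorname{diam}\Omega/\sigma$. Any cluster point as $\sigma\to\infty$ is a zero of $J$. By Lemma 6, every zero lies in $\Omega$.

At a zero we have $e=0$. If $J'x=0$ there, Lemma 7 gives $DKa=b\times Lx$ and $WL^{-1}x=b\times a$. Taking inner products with $a$ and $Lx$ and adding gives $D\,a\cdot Ka+W|x|^2=0$. Hence $x=0$.

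Suppose $E_0\ne E_1$ are both zeros. Apply the implicit function theorem to $J(E)+\sigma^{-1}(E-E_1)=0$ at $E=E_0$, $\sigma^{-1}=0$. For large $\sigma$ it gives a solution of $G(E)=E_1$ near $E_0$. But $E_1$ is also a solution, contradicting Theorem 1. ∎

### Proof of Theorem 2

We first show that every $E\in\overline\Omega$ satisfies
$$|E-E_0|\le R,\qquad W(E)\le\overline W.\tag{18}$$
The first bound is (9) at the base point $E_0$, where $e=0$. For the second, (8) at $E_0$ gives $W_0\mathcal E_f-u_0\cdot m_f\le D(1+\varepsilon_0)$, where $(\mathcal E_f,m_f)=P(E)$. Since $|m_f|\le\mathcal E_f$ and $W_0-|u_0|\ge1/(2W_0)$, we get $\mathcal E_f\le D\overline W$. By (5), $\mathcal E_f\ge DW(E)$, which proves (18).

Let $\mathcal B$ be the open ball about $E_0$ of radius $\sigma\kappa-R$. It contains $E^*$. Suppose $E\in\overline\Omega$ and $G(E)\in\mathcal B$. Then $\sigma|J(E)|=|G(E)-E|<\sigma\kappa$, so $|J(E)|<\kappa$.

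If $E\in\partial\Omega$, then (9) with $z=E_0-E$ gives
$$W\psi(E_0)\le-J\cdot L^2z\le W^2R\,|J|.$$
This contradicts $|J|<\kappa$. So $E\in\Omega$.

If $G'(E)$ were singular, then (14) would give
$$(1+\sigma/W)|X|^2+1\le3|X||Y|.$$
But $|Y|^2\le\sigma W^2|J|^2/D\le\frac49\,\sigma/W$. The right side is thus at most $2\sqrt{\sigma/W}\,|X|$, which is strictly less than the left side. So $G'(E)$ is invertible.

The counting principle now applies to $G(E)-y$ with parameter $y\in\mathcal B$. At $y=E_0\in\Omega$ there is exactly one zero, by Theorem 1. Hence the same is true at $y=E^*$. ∎

## 6. Proof of Theorem 3

Put $\lambda=1/(1+\sigma)$. Let $\mathcal I=[0,1]$ in case (A). In case (B) let $\mathcal I=[0,1/(1+\sigma_1)]$, where $\sigma_1$ is the value used to choose $C$. The set
$$\mathcal A=\{(\lambda,E)\in\mathcal I\times\overline\Omega:\ \lambda E+(1-\lambda)J(E)\in\lambda C\}$$
is compact. Its slice at $\lambda>0$ is $G^{-1}(C)$, and its slice at $\lambda=0$ is $\{E_0\}$.

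By Lemma 6, Proposition 8, Lemma 9 and the proof of Theorem 2, at every point of $\mathcal A$ we have $E\in\Omega$, and $\lambda I+(1-\lambda)J'(E)$ is invertible. By compactness there are constants $M,M_2,\varrho>0$, independent of $\sigma$, such that:

- $\|G'(E)^{-1}\|\le\lambda M$ whenever $G(E)\in C$;
- the closed $\varrho$-ball about each such $E$ lies in $\Omega$, and $\|J''\|\le M_2$ on it;
- the closed $\varrho$-ball about $E^*$ lies in $C$.

Set $A=M_2M^2$, and choose $\tau>0$ with
$$M\tau\le\varrho,\qquad A\tau\le\tfrac12,\qquad A\tau\operatorname{diam}C\le\varrho.$$

Let $G(E)\in C$, $r=E^*-G(E)$ and $\Delta=G'(E)^{-1}r$. We claim that every $t\in(0,1]$ with $t|r|\le\tau$ passes the test (4).

First, $|t\Delta|\le\varrho$, so $E+t\Delta\in\Omega$. Since $\sigma\lambda^2\le1$, Taylor's theorem gives
$$G(E+t\Delta)=G(E)+tr+\eta,\qquad |\eta|\le At^2|r|^2.\tag{19}$$
Next, $|\eta|/t\le A\tau|r|\le\varrho$. By convexity of $C$,
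$$G(E+t\Delta)=(1-t)G(E)+t(E^*+\eta/t)\in C.$$
Finally, the new residual has norm at most $(1-t)|r|+tA\tau|r|\le(1-t/2)|r|$. This proves the claim.

So the algorithm is well defined. Because $|r_n|\le\operatorname{diam}C$, the number of halvings per step is uniformly bounded.

If $|r_n|>\tau$, the accepted step has $t|r_n|>\tau/2$, so the residual norm drops by at least $\tau/4$. Hence $|r_n|\le\tau$ for all $n\ge n_0:=\lceil4\operatorname{diam}C/\tau\rceil$. From then on $t=1$ is accepted, and (19) gives
$$|r_{n+1}|\le A|r_n|^2\le\tfrac12|r_n|.$$
The inverse of $G$ has derivative bounded by $\lambda M$ on the convex set $C$. This gives the error bound $|E^{(n)}-G^{-1}(E^*)|\le M|r_n|/(1+\sigma)$. ∎

## 7. Proof of Theorem 4

Since $G$ is bounded on $\overline\Omega$, there is no physical solution when $|E^*|$ is large.

For nonuniqueness, take $B=0$, fix $D>0$ and $m\ne0$, and let $u$, $E$ and $E^*$ point along $m$. For $1<W<\sqrt{1+|m|^2/D^2}$, set
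$$\rho=\frac DW,\qquad h=\frac{|m|}{D\sqrt{W^2-1}}>1,\qquad \varepsilon=\frac{h-1}\Gamma,\qquad E=\frac{W}{W+\sigma}E^*.$$
This is a physical solution of (1)–(2) with total energy
$$\mathcal E=f(W):=DhW-p+\frac{|E^*|^2W^2}{2(W+\sigma)^2}.$$
By (5), $f(W)\to\infty$ as $W\downarrow1$.

Fix $W_1<W_2$ in the allowed range. Since $W/(W+\sigma)$ is strictly increasing, $f(W_1)<f(W_2)$ when $|E^*|$ is large. The intermediate value theorem then gives $W_3\in(1,W_1)$ with $f(W_3)=f(W_2)$. The states with Lorentz factors $W_2$ and $W_3$ are two solutions for the same data. ∎

**Example.** Take $\Gamma=4/3$, $\sigma=10$, and
$$D=20,\qquad m=(240,0,0),\qquad \mathcal E=438,\qquad B=0,\qquad E^*=(126,0,0).$$
Direct substitution shows that both
$$(\rho,p,v_1,E_1)=(16,\ 60,\ 3/5,\ 14)\qquad\text{and}\qquad(12,\ 24,\ 4/5,\ 18)$$
solve (1)–(2). Thus convergence of a solver to a physical root does not show that the root is unique. By Theorem 1, the single check $\psi(E^*)>0$ does.
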